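# The oracle property of one-step sparse estimates by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Zou and Li (2008): the one-step local linear approximation estimator is sparse and has the same limit law as the oracle estimator. The proof compares the estimator with two orthogonal projections onto the true model, taken in the Hessian inner product. It needs no epi-convergence, no first-order optimality conditions and no preliminary rate of convergence for the estimator. One hypothesis, printed in the original as an upper bound, has to be read as a lower bound. We give a counterexample to the literal reading. We also show that our proof covers every nondecreasing concave penalty for which the conclusion is true.

## 1. The theorem

Fix $\beta_0\in\mathbb R^m$. Let $S=\{j:\beta_{0j}\ne0\}$ and let $N$ be its complement. Subscripts $S$ and $N$ denote subvectors and submatrices, and $|\cdot|$ is the Euclidean norm.

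The data enter through an initial estimator $b=b_n$ and a symmetric matrix $H=H_n$ such that

$$
H\xrightarrow{P}J,\qquad Z:=\sqrt n\,(b-\beta_0)\Rightarrow\mathcal N(0,\sigma^2J^{-1}), \tag{1}
$$

where $J$ is positive definite and $\sigma>0$. This includes both settings of Zou and Li [12].

* **Likelihood models** (their Theorem 5). Here $b$ is the maximum likelihood estimator, $H=-\nabla^2\ell(b)/n$, $J$ is the Fisher information and $\sigma=1$. Condition (1) is exactly what they assume in their Section 3.2.
* **Linear models** (their Theorem 4). Here $b$ is the least squares estimator and $H=X^{\mathsf T}X/n$. The appendix recalls why their assumptions give (1).

Given a penalty $p_{\lambda_n}$, the *one-step estimator* $\hat\beta$ is a minimizer of

$$
F(x)=\tfrac12(x-b)^{\mathsf T}H(x-b)+\sum_{j=1}^m w_j|x_j|,\qquad w_j=p'_{\lambda_n}(|b_j|). \tag{2}
$$

This is criterion (3.3) of [12] divided by $n$. By (1), with probability tending to one, $H$ is positive definite and no $b_j$ is zero. On that event $F$ is continuous and coercive, so a minimizer exists. Definitions off that event do not affect any statement below.

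**Theorem 1** (Zou and Li). *Assume (1) and one of the following.*

1. *The penalty is SCAD, $\lambda_n\to0$ and $\sqrt n\lambda_n\to\infty$.*
2. *The penalty is $\lambda_np$, where $p'$ is continuous on $(0,\infty)$ and, for some $s>0$,*
$$
\liminf_{t\downarrow0}t^sp'(t)>0,\qquad \sqrt n\lambda_n\to0,\qquad n^{(1+s)/2}\lambda_n\to\infty .
$$

*Then*

* **(a)** $P(\hat\beta_N=0)\to1$;
* **(b)** $\sqrt n\,(\hat\beta-\beta_0)_S\Rightarrow\mathcal N\big(0,\sigma^2(J_{SS})^{-1}\big)$.

Of SCAD we use only that $p'_\lambda(t)=\lambda$ for $0<t\le\lambda$ and $p'_\lambda(t)=0$ for $t\ge a\lambda$, where $a$ is a constant. Case 2 includes the bridge penalties $t^q$ with $0<q<1$ (take $s=1-q$) and the logarithmic penalty (take $s=1$).

**The hypothesis at zero.** In [12] it is printed as $p'(t)=O(t^{-s})$. Read as an upper bound alone, this makes the theorem false (Section 4). The proof in [12, Section 6.4] uses that $p'(t)/t^{-s}$ stays away from zero, so the symbol has to mean "of exact order". We assume only the lower half of that condition.

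## 2. Previous proofs and what is new

The penalty matters only through the following property of the weights:

$$
\sqrt n\,w_j\xrightarrow{P}0\quad(j\in S),\qquad \sqrt n\,w_j\xrightarrow{P}+\infty\quad(j\in N). \tag{W}
$$

Checking (W) is routine. The work lies in deducing (a) and (b) from it. I know of four earlier approaches.

**Epi-convergence.** Zou and Li [12], following Zou [11], find the extended-real-valued limit of the rescaled criterion. They obtain (b) from the epi-convergence theory of Geyer [4] and Knight and Fu [6]. They then obtain (a) from the Karush–Kuhn–Tucker conditions. Quaini and Trojani [7] develop a general theory of such estimators using epi-convergence and convex duality.

**Rate, then sparsity, then normality.** This scheme goes back to Fan and Li [2], and Wang and Leng [10] applied it to criteria of the form (2). Suzuki and Yoshida [8, Theorems 1–3 with $q=1$] give a self-contained version under (W). It is the simplest earlier proof I know that covers all of Theorem 1. It has three stages:

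1. Prove that $\hat\beta-\beta_0=O_P(n^{-1/2})$.
2. Use this rate to contradict the stationarity equation at any nonzero coordinate in $N$.
3. Show that the coordinates in $S$ are nonzero, differentiate in them, solve the resulting equations and control the penalty term.

**Primal–dual witness.** One guesses the signs and solves the stationarity equations on $S$. One then verifies the signs and the subgradient inequalities on $N$, and appeals to uniqueness. See Wainwright [9] and, for adaptive weights, Huang, Ma and Zhang [5].

**Equality with the oracle.** Fan, Xue and Zou [3, Theorem 1] give a simple deterministic condition under which one step returns the oracle estimator exactly. It applies to general convex losses and in high dimension. However, it requires $p'_\lambda$ to vanish beyond $a\lambda$. It therefore covers SCAD but not the bridge or logarithmic penalties.

**What is new.** The implication from (W) to (a) and (b) is known. The contribution here is its proof, which consists of two deterministic inequalities. Compared with the three-stage proof, the first stage disappears and each of the other two becomes a single comparison of values of $F$. Nothing is differentiated, no signs are tracked, and convexity of the penalty term is not used.

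The idea is to compare $x=\hat\beta$ with its $H$-orthogonal projection onto the true model. The customary comparison point is $(x_S,0)$, as in [2, Lemma 1]. That choice leaves a cross term $x_N^{\mathsf T}H_{NS}(x_S-b_S)$, and the preliminary rate is needed to bound it. With the orthogonal projection this term is absent.

Comparing a point with its nearest feasible point is the classical device of exact penalization; see Clarke [1, Proposition 2.4.3]. The case $\varepsilon=0$ of the lemma below is a Euclidean analogue of [3, Theorem 1]. To my knowledge the device has not been used to prove Theorem 1. None of the results cited in this section is used in the proof.

## 3. The proof

### Two comparisons

**Lemma 2.** *Give $\mathbb R^m$ any inner product, with norm $\|\cdot\|$. Let $\Pi$ be the orthogonal projection onto a subspace $L$, and let $d(x)=\|x-\Pi x\|$ be the distance to $L$. Suppose that $R:\mathbb R^m\to\mathbb R$ satisfies*

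$$
R(x)-R(y)\ \ge\ M\,d(x)-\varepsilon\|x-y\|\qquad(x\in\mathbb R^m,\ y\in L), \tag{3}
$$

*where $\varepsilon\ge0$ and $M\ge\varepsilon+d(b)$. Then every minimizer $x$ of $F=\frac12\|\cdot-b\|^2+R$ satisfies*

$$
x\in L\qquad\text{and}\qquad\|x-\Pi b\|\le2\varepsilon .
$$

*Proof.* Since $x-\Pi x$ is orthogonal to $L$,

$$
\|x-b\|^2-\|\Pi x-b\|^2=d(x)^2-2\langle x-\Pi x,\ b-\Pi b\rangle .
$$

By Cauchy–Schwarz and (3),

$$
0\ \ge\ F(x)-F(\Pi x)\ \ge\ \tfrac12d(x)^2+\big(M-\varepsilon-d(b)\big)\,d(x).
$$

Hence $d(x)=0$, that is, $x\in L$. Now Pythagoras and (3) give

$$
0\ \ge\ F(x)-F(\Pi b)\ \ge\ \tfrac12\|x-\Pi b\|^2-\varepsilon\|x-\Pi b\|. \qquad\blacksquare
$$

### Conditions (1) and (W) imply (a) and (b)

Take $\|x\|^2=x^{\mathsf T}Hx$, $L=\{x:x_N=0\}$ and $R(x)=\sum_jw_j|x_j|$. Let $\alpha$ and $\gamma$ be the square roots of the smallest and largest eigenvalues of $H$, so that $\alpha|x|\le\|x\|\le\gamma|x|$. By (1), both converge in probability to positive constants. Put

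$$
\varepsilon=|w_S|/\alpha,\qquad M=\min_{j\in N}w_j/\gamma .
$$

By (W), $\sqrt n\,\varepsilon\to0$ and $\sqrt n\,M\to\infty$ in probability. Since $\beta_0\in L$, we also have $\sqrt n\,d(b)\le\|Z\|=O_P(1)$. So $M\ge\varepsilon+d(b)$ with probability tending to one. (If $N$ is empty, then $d\equiv0$ and we take $M=\varepsilon$.)

On that event (3) holds, because

$$
\sum_{j\in N}w_j|x_j|\ge M\gamma|x_N|\ge M\,d(x),\qquad
\sum_{j\in S}w_j(|x_j|-|y_j|)\ge-|w_S|\,|x-y|\ge-\varepsilon\|x-y\| .
$$

The lemma gives $\hat\beta\in L$ with probability tending to one, which is (a). It also gives $\sqrt n\,(\hat\beta-\Pi b)=o_P(1)$. Since $\Pi\beta_0=\beta_0$,

$$
\sqrt n\,(\hat\beta-\beta_0)_S=(\Pi Z)_S+o_P(1)=(H_{SS})^{-1}(HZ)_S+o_P(1).
$$

The second equality is the orthogonality relation $\big(H(Z-\Pi Z)\big)_S=0$. By (1), $(HZ)_S\Rightarrow\mathcal N(0,\sigma^2J_{SS})$, and Slutsky's theorem gives (b).

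### Both families of penalties satisfy (W)

This is the same check as in [12].

*Case 1.* With probability tending to one, $|b_j|>a\lambda_n$ for $j\in S$, because $\lambda_n\to0$. Likewise $0<|b_j|<\lambda_n$ for $j\in N$, because $\sqrt n\lambda_n\to\infty$. Then $w_j=0$ on $S$ and $w_j=\lambda_n$ on $N$, which gives (W).

*Case 2.* For $j\in S$, continuity gives $p'(|b_j|)=O_P(1)$, so $\sqrt n\,w_j=\sqrt n\lambda_n\,O_P(1)=o_P(1)$. For $j\in N$, choose $c>0$ such that $p'(t)\ge ct^{-s}$ for all small $t>0$. With probability tending to one,

$$
\sqrt n\,w_j\ \ge\ c\,n^{(1+s)/2}\lambda_n\,|Z_j|^{-s}.
$$

The right side tends to infinity in probability, since $Z_j=O_P(1)$.

This completes the proof of Theorem 1. $\blacksquare$

**Remark.** The same argument gives a finite-sample statement, valid in any dimension when $H$ is positive definite:

$$
\min_{j\in N}w_j\ge\gamma\Big(d(b)+\frac{|w_S|}{\alpha}\Big)
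\quad\Longrightarrow\quad
\hat\beta_N=0\ \text{ and }\ \|\hat\beta-\Pi b\|\le\frac{2|w_S|}{\alpha}.
$$

In the linear model, $\Pi b$ is the least squares estimator on the true support. For SCAD, $\hat\beta$ therefore equals that estimator with probability tending to one, in agreement with [3].

## 4. No strength has been lost

This section is not part of the proof of Theorem 1. It justifies our reading of the hypothesis at zero.

**An upper bound is not enough.** Let $y_1,\dots,y_n$ be independent $\mathcal N(\beta_0,1)$ variables with $\beta_0=0$. This is both a linear model and a likelihood model, with $b=\bar y$ and $H=1$. Take

$$
p(t)=2\sqrt t,\qquad s=2,\qquad\lambda_n=1/n .
$$

Then $p'(t)=t^{-1/2}=O(t^{-s})$ as $t\downarrow0$. Also $\sqrt n\lambda_n\to0$ and $n^{(1+s)/2}\lambda_n\to\infty$.

The estimator is a soft threshold, and it vanishes exactly when $|b|\le n^{-1}|b|^{-1/2}$. This is the event $|Z|\le n^{-1/6}$, where $Z$ is standard normal. Thus $P(\hat\beta=0)\to0$, and (a) fails.

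One might still ask whether a different reading would give true cases that Section 3 misses. For nondecreasing concave penalties, the class studied in [12], there are none.

**Proposition 3.** *Assume (1). Suppose that each $q_n:=p'_{\lambda_n}$ is a nonrandom, nonnegative, nonincreasing function on $(0,\infty)$. Then (a) and (b) both hold if and only if (W) holds.*

*Proof.* Sufficiency was proved in Section 3. Assume (a) and (b), and put

$$
U=\sqrt n\,(\hat\beta-\beta_0),\qquad v_j=\sqrt n\,w_j,\qquad g=H(Z-U)=O_P(1).
$$

We work on the event, of probability tending to one, on which $\hat\beta$ was defined. Minimality in coordinate $j$ gives

$$
|g_j|\le v_j,\qquad\text{and}\qquad g_j=v_j\operatorname{sgn}\hat\beta_j\ \text{ if }\hat\beta_j\ne0. \tag{4}
$$

*Coordinates in $S$.* Fix $j\in S$. By (1), (a) and (b), the variables $A=(HZ)_j$ and $B=(HU)_j$ have the same limit law $\mathcal N(0,\sigma^2J_{jj})$. By (b) and (4), with probability tending to one,

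$$
\operatorname{sgn}(\beta_{0j})\,(A-B)=v_j\ge0 .
$$

Since $\arctan$ is increasing, bounded and continuous,

$$
E|\arctan A-\arctan B|=|E\arctan A-E\arctan B|+o(1)\to0 .
$$

As $A$ and $B$ are tight, it follows that $A-B=o_P(1)$. Thus $v_j=o_P(1)$ and $g_j=o_P(1)$.

*Coordinates in $N$.* By (a) and the previous step,

$$
Z_N=(H^{-1}g)_N+U_N=(J^{-1})_{NN}\,g_N+o_P(1).
$$

Hence $g_N=GZ_N+o_P(1)$, where $G=\big((J^{-1})_{NN}\big)^{-1}$ is positive definite.

Fix $j\in N$ and $t>0$. The open set $\{z:|z_j|>t,\ |(Gz)_j|>t\}$ is nonempty, since it contains large multiples of the $j$th unit vector. The limit law of $Z_N$ has full support, so the portmanteau theorem gives

$$
\liminf_n P(|Z_j|>t,\ |g_j|>t)>0 .
$$

By (4) and monotonicity, for every large $n$ there is therefore an outcome at which

$$
t<|g_j|\le\sqrt n\,q_n(|Z_j|/\sqrt n)\le\sqrt n\,q_n(t/\sqrt n).
$$

The last expression is nonrandom. So, for large $n$, monotonicity shows that $0<|Z_j|\le t$ implies $v_j>t$. Consequently, for every $K\le t$,

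$$
\limsup_nP(v_j\le K)\le\limsup_nP(|Z_j|>t).
$$

Letting $t\to\infty$ with $K$ fixed shows that $v_j\to\infty$ in probability. $\blacksquare$

## Appendix. The linear model satisfies (1)

This is the classical limit theorem for least squares. Assumptions (A1) and (A2) of [12] say that $y_i=x_i^{\mathsf T}\beta_0+e_i$, with i.i.d. errors of mean zero and variance $\sigma^2$, and that $H=X^{\mathsf T}X/n$ converges to a positive definite matrix $J$. As usual, the design sequence is fixed or conditioned on.

The least squares estimator $b$ satisfies

$$
|y-X\beta|^2=|y-Xb|^2+n(\beta-b)^{\mathsf T}H(\beta-b).
$$

So criterion (3.1) of [12] has the same minimizers as (2).

Convergence of $n^{-1}\sum_{i\le n}|x_i|^2$ gives $|x_n|^2/n\to0$, and hence $\delta_n:=\max_{i\le n}|x_i|/\sqrt n\to0$. For each $\eta>0$, the Lindeberg sum for the vectors $x_ie_i/\sqrt n$ is at most

$$
\operatorname{tr}(H)\,E\big[e_1^2\,\mathbf 1\{\delta_n|e_1|>\eta\}\big]\to0 .
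$$

Thus $HZ=n^{-1/2}\sum_ix_ie_i\Rightarrow\mathcal N(0,\sigma^2J)$, which gives (1).
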